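\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Local rigidity of flat metrics via harmonic coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case, Lin and Yuan proved that if a homogeneous scalar Riemannian invariant $L$ is infinitesimally rigid at flat metrics, then every metric with $L\geq0$ near a flat metric is flat. We give a short proof which needs neither the slice theorem nor invariant theory, and which enlarges the neighborhood to a $C^{0,\alpha}$-neighborhood, whatever the order of $L$.
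\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The scalar curvature of a closed flat manifold cannot be raised by a small change of the metric. Fischer and Marsden~\cite{FM} showed that every nearby metric of nonnegative scalar curvature is flat, and the work of Schoen and Yau~\cite{SY} and of Gromov and Lawson~\cite{GL} removed the closeness assumption. Lin and Yuan~\cite{LY} proved the local statement for the fourth-order $Q$-curvature. Case, Lin and Yuan~\cite{CLY} then found a criterion for local rigidity which applies to invariants of any order. The purpose of this article is to give a simpler proof of their theorem.

Fix a dimension $n$. By a \emph{natural scalar invariant} we mean a rule $g\mapsto L_g$ assigning a function to each metric, given in all coordinate systems by one and the same polynomial in $g^{ij}$, $g_{ij}$, and the partial derivatives of $g_{ij}$. It is \emph{homogeneous} if, for some $w$, one has $L_{c^2g}=c^{-w}L_g$ for every constant $c>0$. Metrics are always smooth and, as in~\cite[Section~7]{CLY}, flat manifolds are closed.

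\begin{thm}[{\cite[Theorem~1.5]{CLY}}]
\label{thm:cly}
Suppose that $L$ is a homogeneous natural scalar invariant such that, on each flat manifold $(M^n,g_0)$, every divergence-free symmetric two-tensor $h$ satisfies
\[
 \int_M \left.\frac{\partial^2}{\partial t^2}\right|_{t=0}L_{g_0+th}\,\dvol_{g_0}\leq0,
\]
with equality exactly when $h$ is parallel. Then each flat metric has a neighborhood in which all metrics $g$ with $L_g\geq0$ are flat.
\end{thm}

Of the five theorems in the introduction of~\cite{CLY}, this one has the most substantial proof. We regard it as the main theorem and do not treat the others. For $w=2k$, the proof in~\cite{CLY} produces a $C^{2k}$-neighborhood. Our argument gives a larger neighborhood from a weaker hypothesis.

\begin{thm}
\label{thm:main}
Let $L$ be a homogeneous natural scalar invariant and let $e$ be the Euclidean metric. Suppose that
\begin{equation}
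\label{eqn:hyp}
 \left.\frac{d^2}{dt^2}\right|_{t=0}\int_{\bR^n/2\pi\bZ^n}L_{e+tH\cos x^1}\,dx<0
\end{equation}
for every symmetric matrix $H\neq0$ whose first row vanishes. Then for every flat manifold $(M^n,g_0)$ and every $\alpha\in(0,1)$, each metric $g$ with $L_g\geq0$ which is sufficiently close to $g_0$ in $C^{0,\alpha}$ is flat.
\end{thm}

The tensors $H\cos x^1$ are divergence-free and not parallel, so Theorem~\ref{thm:main} implies Theorem~\ref{thm:cly}.

The only earlier proof of Theorem~\ref{thm:cly} that we know is the original one. It uses Ebin's slice theorem~\cite{Ebin} to make $g-g_0$ divergence-free and changes the flat background to remove the parallel part. It obtains a spectral gap by finding the form of the second variation through Weyl's invariant theory and splitting off the transverse trace-free tensors. Finally, it controls the third variation with Poincar\'e inequalities for tensors.

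We instead pass to a torus and write $g$ in harmonic coordinates, which only requires solving $n$ linear scalar equations. The obstacle is that the hypothesis belongs to a different gauge: it concerns $\int L_g\,dx$, which is not diffeomorphism invariant. Our main observation is that
\[
 \int L_g\,(\det g)^{1/4}\,dx
\]
has, in the harmonic gauge, the same second variation as $\int L_g\,dx$ has in the divergence-free gauge. On a plane wave this is one explicit change of variables, and by Parseval's identity plane waves suffice. The form of the second variation is never needed. Since the final estimate compares only derivatives of $g$, parallel tensors need no separate treatment.

Several of the ideas are borrowed. The plan of integrating $L$ against a positive measure and letting a negative quadratic term dominate comes from~\cite{FM,LY,CLY}, as does integration by parts in the remainder. Harmonic coordinates were used to prove positivity of the mass near the Euclidean metric by Choquet-Bruhat and Marsden~\cite{CBM} and by Bartnik~\cite{Bartnik}. Corollary~\ref{cor:garding} follows the usual proof of G\aa rding's inequality~\cite{Garding}. Subtracting a large multiple of the squared gauge condition is the familiar gauge-fixing device, in the form of Finsler's lemma~\cite{Finsler}. We have not seen the above use of $(\det g)^{1/4}$, or the $C^{0,\alpha}$ statement for general $L$, elsewhere.

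The remaining sections have the following contents.

In Section~\ref{sec:poly}, we list the classical facts that we use and estimate integrals of differential polynomials on tori.

In Section~\ref{sec:harmonic}, we construct harmonic coordinates.

In Section~\ref{sec:rigidity}, we compare the two gauges and prove Theorem~\ref{thm:main}.

In Section~\ref{sec:examples}, which is not needed for the proof, we check~\eqref{eqn:hyp} for the scalar curvature and the fourth-order $Q$-curvature.

\section{Differential polynomials on tori}
\label{sec:poly}

Let $T=\bR^n/\Lambda$ be a torus, with volume $\lv T\rv$. We view a metric on $T$ as a periodic function with values in the positive definite matrices, and write $\partial^jg$ for the tensor of its partial derivatives of order $j$. Norms, traces, and the Laplacian $\Delta$ are Euclidean unless a metric is indicated. We quote four classical facts.
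\begin{enumerate}
\item[(a)] (Bieberbach; see~\cite[Chapter~3]{Wolf}.) A closed connected flat manifold has a finite Riemannian cover of the form $(T,e)$.
\item[(b)] (See~\cite[Appendix]{Besse}.) If $f\in C^\infty(T)$ and $\int_Tf\dvol_g=0$, then $\Delta_gu=f$ has a solution $u\in C^\infty(T)$.
\item[(c)] (Schauder; see~\cite[Appendix]{Besse}.) There is a constant $C=C(T,\alpha)$ such that $\lV\partial^2v\rV_{C^{0,\alpha}}\leq C\lV\Delta v\rV_{C^{0,\alpha}}$ for all $v\in C^\infty(T)$.
\item[(d)] (Gagliardo--Nirenberg; see~\cite[Corollary~12.6]{Hamilton}.) There is a constant $C=C(n,k)$ such that, for $1\leq j\leq k$ and every smooth two-tensor $h$ on $T$,
\[
 \lV\partial^jh\rV_{L^{2k/j}}\leq C\lV h\rV_{C^0}^{1-j/k}\lV\partial^kh\rV_{L^2}^{j/k}.
\]
\end{enumerate}

\begin{defn}
Let $k\geq1$ be an integer. A \emph{differential polynomial with $2k$ derivatives} is a finite sum $F(g)$ of terms
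\begin{equation}
\label{eqn:term}
 a_g\bigl(\partial^{j_1}g,\dotsc,\partial^{j_m}g\bigr),\qquad j_i\geq1,\quad j_1+\dotsb+j_m=2k,
\end{equation}
where $a_g$ is a multilinear form depending smoothly on the matrix $g(x)$.
\end{defn}

Every nonconstant homogeneous natural scalar invariant $L$ is of this type. Indeed, for $c\neq0$ the metric $x\mapsto g(cx)$ is $c^{-2}$ times a pullback of $g$. Substituting it for $g$ therefore multiplies $L_g(0)$ by $\lv c\rv^w$, while it multiplies a term with $d$ derivatives by $c^d$. Hence only $d=w$ occurs, and $w$ is even. If $w$ were zero, then $L$ would be constant, because a linear change of coordinates makes $g=e$ at any given point.

Near $e$, the integral of a differential polynomial is approximated by that of a quadratic form with constant coefficients.

\begin{lem}
\label{lem:expansion}
Let $F$ be a differential polynomial with $2k$ derivatives. There are a quadratic form $B_F$ on $(\bR^n)^{\otimes k}\otimes S^2\bR^n$ and a constant $C$ such that
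\[
 \left\lv\int_TF(g)\,dx-\int_TB_F(\partial^kg)\,dx\right\rv\leq C\lV g-e\rV_{C^0}\lV\partial^kg\rV_{L^2}^2
\]
for every torus $T$ and every metric $g$ on $T$ with $\lV g-e\rV_{C^0}\leq\frac12$.
\end{lem}

\begin{proof}
If a factor in~\eqref{eqn:term} has order $j>k$, integrate by parts $j-k$ times. That factor then has order $k$, and the others have total order $k$. This operation does not depend on $T$, so we may assume that all $j_i\leq k$. Each term now has either $m\geq3$, or $m=2$ and $j_1=j_2=k$.

Let $B_F$ be the sum of the terms with $m=2$, with $a_g$ replaced by $a_e$. The error is admissible because $\lv a_g-a_e\rv\leq C\lv g-e\rv$. For a term with $m\geq3$, note that $a_g$ is bounded and $\sum j_i/2k=1$. H\"older's inequality and (d), applied to $g-e$, give
\[
 \int_T\prod_{i=1}^m\lv\partial^{j_i}g\rv\,dx\leq\prod_{i=1}^m\lV\partial^{j_i}g\rV_{L^{2k/j_i}}\leq C\lV g-e\rV_{C^0}^{m-2}\lV\partial^kg\rV_{L^2}^2. \qedhere
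\]
\end{proof}

For $\xi\in\bR^n$ and a symmetric matrix $K$, define the \emph{symbol} of $F$ by
\[
 \sigma_F(\xi,K):=B_F(\xi^{\otimes k}\otimes K).
\]
Suppose that $g_t=e+tK\cos(\xi\cdot x)+O(t^2)$, $\xi\neq0$, is a smooth family of metrics on a torus $T$. Then $\partial^kg_t=t\cos(\xi\cdot x+k\pi/2)\,\xi^{\otimes k}\otimes K+O(t^2)$, so Lemma~\ref{lem:expansion} yields
\begin{equation}
\label{eqn:wave}
 \int_TF(g_t)\,dx=\frac{t^2}{2}\lv T\rv\,\sigma_F(\xi,K)+O(t^3).
\end{equation}
In particular, $\sigma_F$ depends linearly on $F$.

\begin{cor}
\label{cor:garding}
Suppose that $\sigma_F(\xi,K)<0$ whenever $\lv\xi\rv=\lv K\rv=1$. Then there is an $\varepsilon>0$ such that every metric $g$ on a torus $T$ with $\lV g-e\rV_{C^0}<\varepsilon$ and $\int_TF(g)\,dx\geq0$ is constant.
\end{cor}

\begin{proof}
By compactness and homogeneity, $\sigma_F(\xi,K)\leq-c\lv\xi\rv^{2k}\lv K\rv^2$ for some $c>0$. Differentiating the real Fourier series of $g$ gives $\partial^kg=\sum_\nu\psi_\nu\,\xi_\nu^{\otimes k}\otimes K_\nu$, where the $\psi_\nu$ are $L^2$-orthonormal sines and cosines. By Parseval's identity,
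\[
 \int_TB_F(\partial^kg)\,dx=\sum_\nu\sigma_F(\xi_\nu,K_\nu)\leq-c\lV\partial^kg\rV_{L^2}^2 .
\]
Lemma~\ref{lem:expansion} now gives $0\leq\int_TF(g)\,dx\leq-(c-C\varepsilon)\lV\partial^kg\rV_{L^2}^2$. For small $\varepsilon$ this forces $\partial^kg=0$, and a periodic polynomial is constant.
\end{proof}

\section{Harmonic coordinates}
\label{sec:harmonic}

A flat metric is constant only in suitable coordinates, so Corollary~\ref{cor:garding} must be paired with a choice of gauge. Summing over repeated indices, set
\[
 A^{ij}:=\sqrt{\det g}\,g^{ij},\qquad V^j(g):=\partial_iA^{ij}=\sqrt{\det g}\,\Delta_gx^j .
\]
Thus $V(g)=0$ says that the coordinate functions are $g$-harmonic. The following construction is standard.

\begin{lem}
\label{lem:harmonic}
Given a torus $T$, $\alpha\in(0,1)$, and $\varepsilon>0$, there is an $\eta>0$ such that every metric $g$ on $T$ with $\lV g-e\rV_{C^{0,\alpha}}<\eta$ is isometric to a metric $\hg$ on $T$ with $V(\hg)=0$ and $\lV\hg-e\rV_{C^0}<\varepsilon$.
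\end{lem}

\begin{proof}
Since $\int_TV^j\,dx=0$, fact (b) provides $u^j\in C^\infty(T)$ such that $y^j:=x^j+u^j$ is $g$-harmonic on $\bR^n$. The equation $\partial_i(A^{il}\partial_ly^j)=0$ can be written
\[
 \Delta u^j=\partial_if^{ij},\qquad f^{ij}:=(\delta^{il}-A^{il})\partial_ly^j .
\]
Choose $v^{ij}\in C^\infty(T)$ with $\Delta v^{ij}-f^{ij}$ constant. Then $u^j-\partial_iv^{ij}$ is harmonic on $T$, hence constant. By (c),
\[
 \lV\partial u\rV_{C^{0,\alpha}}\leq C\lV f\rV_{C^{0,\alpha}}\leq C'\eta\bigl(1+\lV\partial u\rV_{C^{0,\alpha}}\bigr),
\]
so $\partial u=O(\eta)$. For small $\eta$ the map $u$ is a contraction, and $y=x+u$ is a diffeomorphism of $\bR^n$. It commutes with translations by $\Lambda$, so it descends to a diffeomorphism of $T$. The metric $\hg:=y_\ast g$ has harmonic coordinate functions, and $\hg^{ij}\circ y=g^{ab}\partial_ay^i\partial_by^j=\delta^{ij}+O(\eta)$.
\end{proof}

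\section{Rigidity of flat metrics}
\label{sec:rigidity}

Let $L$ be as in Theorem~\ref{thm:main}. All one-dimensional metrics are flat, so we assume $n\geq2$. Then~\eqref{eqn:hyp} shows that $L$ is nonconstant, and so $L$ is a differential polynomial with $2k$ derivatives for some $k\geq1$. The same is true of
\[
 E(g):=(\det g)^{1/4}L_g\qquad\text{and}\qquad G(g):=\lv\partial^{k-1}V(g)\rv^2 .
\]
Let $\lv\xi\rv=1$ and write $s=\xi\cdot x$. For $g=e+tK\cos s$ we have
\[
 A=e-t\bigl(K-\tfrac12(\tr K)e\bigr)\cos s+O(t^2),\qquad V=t\bigl(K\xi-\tfrac12(\tr K)\xi\bigr)\sin s+O(t^2).
\]
Hence~\eqref{eqn:wave} gives
\begin{equation}
\label{eqn:sigmaG}
 \sigma_G(\xi,K)=\bigl\lv K\xi-\tfrac12(\tr K)\xi\bigr\rv^2 .
\end{equation}
The next lemma carries the hypothesis over to the harmonic gauge, and accounts for the exponent $1/4$.

\begin{lem}
\label{lem:transfer}
If $\lv\xi\rv=\lv K\rv=1$ and $\sigma_G(\xi,K)=0$, then $\sigma_E(\xi,K)<0$.
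\end{lem}

\begin{proof}
Put $\tau=\frac14\tr K$ and $H=K-2\tau\,\xi\otimes\xi$. Then $H\xi=0$ by~\eqref{eqn:sigmaG}. Also $\tr H=2\tau$, so $K=H+(\tr H)\,\xi\otimes\xi$ and $H\neq0$. Extend $\xi$ to an orthonormal basis, and let $T$ be the torus whose lattice is spanned by $2\pi$ times this basis. In the corresponding coordinates, $h:=H\cos s$ is one of the tensors in~\eqref{eqn:hyp}.

For small $t$, the map $\phi_t(x)=x+t\tau(\sin s)\xi$ is a diffeomorphism of $T$ with differential $I+t\tau(\cos s)\,\xi\otimes\xi$. Therefore
\[
 g_t:=\phi_t^\ast(e+th)=e+tK\cos s+O(t^2),
\]
and
\[
 (\det g_t)^{1/4}=1+t\tau\cos s+O(t^2)=\det D\phi_t+O(t^2).
\]
By naturality $L_{g_t}=L_{e+th}\circ\phi_t$, and this is $O(t)$ because $L_e=0$. Changing variables,
\[
 \int_TE(g_t)\,dx=\int_T(L_{e+th}\circ\phi_t)\det D\phi_t\,dx+O(t^3)=\int_TL_{e+th}\,dx+O(t^3).
\]
At $t=0$, the second derivative of the left side is $\lv T\rv\sigma_E(\xi,K)$ by~\eqref{eqn:wave}, and that of the right side is negative by~\eqref{eqn:hyp}.
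\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The open sets $\{\sigma_E-N\sigma_G<0\}$, $N\in\bN$, of the compact space $\{\lv\xi\rv=\lv K\rv=1\}$ increase with $N$ because $\sigma_G\geq0$, and they cover it by Lemma~\ref{lem:transfer}. Hence Corollary~\ref{cor:garding} applies to $F:=E-NG$ for some $N$. Let $\varepsilon$ be the resulting constant.

We may treat each component of $M$ separately. By (a), after pulling back both metrics we may assume that $(M,g_0)=(T,e)$. Let $\eta$ be given by Lemma~\ref{lem:harmonic}, and suppose that $\lV g-e\rV_{C^{0,\alpha}}<\eta$ and $L_g\geq0$. The isometric metric $\hg$ satisfies $\lV\hg-e\rV_{C^0}<\varepsilon$, $L_{\hg}\geq0$, and $G(\hg)=0$. Thus $F(\hg)\geq0$. By Corollary~\ref{cor:garding}, $\hg$ is constant, and so $g$ is flat.
\end{proof}

\section{Examples}
\label{sec:examples}

Condition~\eqref{eqn:hyp} involves only metrics which depend on one variable, so it is easy to test. Write $s=x^1$ and $g=e+tH\cos s=ds^2+\gamma(s)$. The level sets of $s$ are flat, with shape operator
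\[
 S=\tfrac12\gamma^{-1}\gamma'=-\tfrac t2H\sin s+O(t^2).
\]
All integrals below are over $T=\bR^n/2\pi\bZ^n$.

\begin{example}
The scalar curvature of $g$ is $R=-2(\tr S)'-(\tr S)^2-\tr(S^2)$. Hence
\[
 \int R\,dx=-\frac{t^2}{8}\lv T\rv\left((\tr H)^2+\lv H\rv^2\right)+O(t^3),
\]
and Theorem~\ref{thm:main} recovers the local rigidity theorem of Fischer and Marsden~\cite{FM}.
\end{example}

\begin{example}
Let $n\geq3$, let $P$ be the Schouten tensor, and let $J=R/(2n-2)$. The fourth-order $Q$-curvature is $Q=-\Delta_gJ-2\lv P\rv_g^2+\frac n2J^2$. Since $\Delta_gJ=J''+(\tr S)J'$ and $(\tr S)'=-(n-1)J+O(t^2)$, one integration by parts gives
\[
 \int Q\,dx=-\int\left(2\lv P\rv_g^2+\frac{n-2}{2}J^2\right)dx+O(t^3).
\]
Along the level sets of $s$, the Ricci tensor is $\frac t2H\cos s+O(t^2)$, so the first variation of $P$ is nonzero. Thus~\eqref{eqn:hyp} holds, and the rigidity theorem of Lin and Yuan~\cite{LY}, proved there in a $C^2$-neighborhood, is valid in a $C^{0,\alpha}$-neighborhood.
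\end{example}

\end{document}
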